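\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}

\title[Countable compactness in products of normal spaces]
{Countable compactness in products of normal spaces and tidy families along scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{plain}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\begin{abstract}
Families of normal countably compact spaces whose product is not countably
compact have been constructed from several additional axioms. We show that no
such axiom is needed: in ZFC, there is a normal countably compact space $X$ such
that $X^{\mathfrak d}$ is not countably compact. In contrast, countable
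compactness is known to be consistently productive among hereditarily normal
spaces. If there are infinitely many near-coherence classes of ultrafilters, as
happens when $\mathfrak u\geq\mathfrak d$, we also construct, for each $n\geq1$,
a separable normal space whose $n$-th power is countably compact and whose
$(n+1)$-st power is not pseudocompact. Two normal factors had been obtained by
van Douwen from Martin's Axiom. Whether two factors suffice in ZFC remains open,
and we prove that spaces of the kind used here cannot decide this.
\end{abstract}
\maketitle

\section{Introduction}\label{section:introduction}

Compactness survives arbitrary products, but most of its weakenings do not.
It is natural to ask whether a stronger separation axiom can restore the
product theorem for them.

We study this question for countable compactness, which requires each sequence
to accumulate at some point. Among normal spaces it coincides with
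pseudocompactness, the boundedness of all continuous real-valued functions.
The examples of Terasaka \cite{Terasaka} and Nov\'ak \cite{Novak} show that,
among Tychonoff spaces, both properties can be lost in a product of two factors.

For normal spaces, the counterexamples have relied on additional hypotheses.
Several came from work on the Scarborough--Stone problem \cite{SS}, which asks
whether products of sequentially compact spaces are countably compact.
Using $\diamondsuit$, Vaughan found perfectly normal sequentially compact spaces
whose product is not countably compact \cite{Vaughan}. Nyikos and Vaughan
obtained normal sequentially compact examples when every free ultrafilter on
$\omega$ contains a tower without a pseudointersection \cite{NV87}. Their later
ZFC examples are Hausdorff but not regular \cite{NV92}. For finite products,
van Douwen proved from Martin's Axiom that two normal countably compact spaces
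can have a product that is not countably compact \cite{vD}.

In the opposite direction, Nyikos, Soukup, and Veli\v{c}kovi\'c showed it
consistent that every product of hereditarily normal countably compact spaces
is countably compact \cite{NSV}. These results leave the following problem
between them:

\begin{quote}
Is there, in ZFC, a family of normal countably compact spaces whose product is
not countably compact?
\end{quote}

We know of no earlier ZFC example with any number of factors. Our main result,
Theorem~\ref{theorem:zfc}, answers the question affirmatively: there is a normal
space $X$ such that
\[
    X\text{ is countably compact}
    \quad\text{and}\quad
    X^{\mathfrak d}\text{ is not countably compact}.
\]
Thus, the theorem of \cite{NSV} does not extend to normal spaces in any model.

For finite products, we replace Martin's Axiom with a much weaker assumption.
If there are infinitely many near-coherence classes of ultrafilters, then for
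each $n\geq1$ there is a separable normal space $X$ such that
\[
    X^n\text{ is countably compact}
    \quad\text{and}\quad
    X^{n+1}\text{ is not pseudocompact};
\]
see Theorem~\ref{theorem:finite}. The assumption follows from
$\mathfrak u\geq\mathfrak d$ \cite{BB}, and hence from each of
$\mathfrak b=\mathfrak d$, $\mathfrak d=\aleph_1$, and
$\mathfrak u=\mathfrak c$. It also holds in some models of
$\mathfrak u<\mathfrak d$ \cite{Mildenberger}. We do not obtain two factors in
ZFC, and Proposition~\ref{proposition:limit} shows that our spaces cannot
provide them.

Our construction for finite products resembles the method of tidy families of ultrafilters of Rodrigues,
Szeptycki, and Tomita \cite{RST}, which refines a construction of
Hru\v{s}\'ak, van Mill, Ramos-Garc\'\i a, and Shelah \cite{HvMRS}. There, the
sequences that need limits are assigned ultrafilters in advance. For countably
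many of these ultrafilters one can choose pairwise disjoint large sets, on which
a two-valued coordinate may then be prescribed independently.
We also use disjoint large sets, but normality asks for more: each limit point must be
constant on a tail of the coordinates. A single coordinate must therefore
serve continuum many sequences at once. We achieve this by choosing large sets
that stay disjoint after being thickened by a function, and by letting that
function run through a scale.

Other ingredients also have predecessors. Attaching a $\Sigma$-product to a
countable set, and proving normality by closing off, are ideas that go back to
Corson \cite{Corson}, Hajnal and Juh\'asz \cite{HJ}, and van Douwen \cite{vD}.
The separation of ultrafilters by long intervals is standard in the theory of
near coherence \cite{Blass86,BB}. Producing a tower from an unbounded chain that
is bounded modulo an ultrafilter is an idea we take from \cite{NV87,Nyikos}.

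We proceed as follows.
Section~\ref{section:preliminaries} fixes notation and reviews scales, near
coherence, and ultrafilter limits.
Section~\ref{section:normal} associates a normal space with each tail-centered
sequence of subsets of $\omega$.
Section~\ref{section:finite} constructs tidy families and treats finite
products.
Section~\ref{section:zfc} proves the ZFC theorem.
Section~\ref{section:factors} discusses the number of factors.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Basic notation}
All spaces are Hausdorff, and $\omega^*$ is the set of free ultrafilters on
$\omega$. For an ultrafilter $p$ and $s\in\omega^\omega$, let
$s(p)=\{A\subseteq\omega:s^{-1}[A]\in p\}$. We write $f\leq^*g$ if
$f(m)\leq g(m)$ for all but finitely many $m$, and $f\leq_p g$ if this
inequality holds on a set in $p$. The relation $<_p$ is defined similarly.
A statement holds \emph{for all large} $\xi<\theta$ if it holds on some interval
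$[\eta,\theta)$ with $\eta<\theta$.

The cardinals $\mathfrak b$ and $\mathfrak d$ are the least sizes of an
unbounded and of a dominating family in $(\omega^\omega,\leq^*)$. The least size
of a base for a free ultrafilter on $\omega$ is $\mathfrak u$, and
$\mathfrak s$ is the splitting number. We use the following facts, all found in
\cite{BlassHB}.
\begin{enumerate}[label=(\alph*)]
    \item $\mathfrak b$ is regular and uncountable,
    $\mathfrak b\leq\mathfrak u$, and
    $\mathfrak b,\mathfrak s\leq\mathfrak d\leq\mathfrak c$.
    \item There is a $\leq^*$-increasing, $\leq^*$-unbounded sequence of length
    $\mathfrak b$ consisting of nondecreasing functions.
    \item The cube $2^\nu$ is sequentially compact whenever $\nu<\mathfrak s$.
\end{enumerate}

\subsection{Basics on scales and near coherence}
For $p\in\omega^*$, let $\cf(p)$ be the cofinality of the linear preorder
$(\omega^\omega,\leq_p)$. It is a regular cardinal, and
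$\mathfrak b\leq\cf(p)\leq\mathfrak d$.

\begin{definition}
    A \emph{$p$-scale} is a $<_p$-increasing, $\leq_p$-cofinal sequence
    $(h_\xi:\xi<\cf(p))$ of nondecreasing functions.
\end{definition}

Every function lies below a nondecreasing one, so $p$-scales exist. The next
lemma is well known, and we include its short proof.

\begin{lemma}\label{lemma:smallBase}
    If $\mathfrak u<\mathfrak d$, then $\cf(r)>\mathfrak b$ for some
    $r\in\omega^*$.
\end{lemma}
\begin{proof}
    Let $r\in\omega^*$ have a base $\mathcal B$ of size $\mathfrak u$, and let
    $\mathcal F\subseteq\omega^\omega$ have size at most $\mathfrak b$.
    For $f\in\mathcal F$ and $B\in\mathcal B$, put
    $f_B(m)=f(\min(B\setminus m))$. There are at most $\mathfrak u<\mathfrak d$
    such functions. Hence, some nondecreasing $g$ satisfies $g\not\leq^*f_B$ for
    all $f$ and $B$.

    Given $f$ and $B$, choose $m$ with $g(m)>f_B(m)$, and let
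    $k=\min(B\setminus m)$. Then $k\in B$ and $g(k)\geq g(m)>f(k)$.
    Thus, $\{k:f(k)<g(k)\}$ meets every member of $\mathcal B$, so it belongs to
    $r$. It follows that $f<_r g$ for every $f\in\mathcal F$, and $\mathcal F$
    is not cofinal.
\end{proof}

Two free ultrafilters $p$ and $q$ are \emph{nearly coherent} if
$\varphi(p)=\varphi(q)$ for some finite-to-one $\varphi\in\omega^\omega$. This is
an equivalence relation \cite{Blass86}.

\begin{theorem}[Banakh--Blass \cite{BB}]\label{theorem:BB}
    The number of near-coherence classes is either finite or $2^{\mathfrak c}$.
    If $\mathfrak u\geq\mathfrak d$, then it is $2^{\mathfrak c}$.
\end{theorem}

\begin{corollary}\label{corollary:sameCofinality}
    If there are infinitely many near-coherence classes, then there are
    infinitely many pairwise not nearly coherent ultrafilters with the same
    value of $\cf(p)$.
\end{corollary}
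\begin{proof}
    Choose one representative from each of the $2^{\mathfrak c}$ classes.
    Since $\cf(p)$ takes at most $\mathfrak c$ values, one value is taken by
    infinitely many representatives.
\end{proof}

\subsection{Topological notions}
A point $y$ is a \emph{$p$-limit} of $(y_m:m\in\omega)$ if
$\{m:y_m\in U\}\in p$ for each neighborhood $U$ of $y$. The accumulation points
of a sequence are its $p$-limits for $p\in\omega^*$. In a product, $p$-limits are
computed one coordinate at a time.

If a space contains $\omega$, we call $(m:m\in\omega)$ its \emph{canonical
sequence}. The preceding remarks give the following criterion.

\begin{lemma}\label{lemma:diagonal}
    Let $(X_i:i\in I)$ be spaces containing $\omega$. Suppose that for every
    $q\in\omega^*$ there is $i\in I$ such that the canonical sequence has no
    $q$-limit in $X_i$. Then the sequence whose $m$-th term has all coordinates
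    equal to $m$ has no accumulation point in $\prod_{i\in I}X_i$.
\end{lemma}

To pass from a family to a single space, we use the usual one-point sum.

\begin{lemma}\label{lemma:sum}
    For every family $(X_i:i\in I)$ of normal countably compact spaces, there is
    a normal countably compact space $S$ containing a closed copy of each $X_i$.
\end{lemma}
\begin{proof}
    Add a point $\infty$ to the topological sum of the $X_i$. Its basic
    neighborhoods are the complements of finite unions of summands. The
    resulting space $S$ is Hausdorff, and each summand is clopen. A sequence
    either has a subsequence inside one summand or converges to $\infty$, so $S$
    is countably compact.

    Let $F,F'\subseteq S$ be closed and disjoint, with $\infty\notin F$. Then
    $F$ lies in a finite union $Z$ of summands. As $Z$ is normal, there are
    disjoint open sets $U\supseteq F$ and $V\supseteq F'\cap Z$ in $Z$. The open
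    sets $U$ and $V\cup(S\setminus Z)$ separate $F$ and $F'$.
\end{proof}

\section{Normal spaces from tail-centered sequences}\label{section:normal}

In this section, $\theta$ is an uncountable regular cardinal and
$\mathcal N=(N_\xi:\xi<\theta)$ is a sequence of subsets of $\omega$. We attach
a space to $\mathcal N$, determine its ultrafilter limits, and give a
combinatorial condition under which it is normal.

For $m\in\omega$ and $q\in\omega^*$, define $e_m,x_q\in2^\theta$ by
\[
    e_m(\xi)=1\iff m\in N_\xi,
    \qquad
    x_q(\xi)=1\iff N_\xi\in q.
\]
Let $K$ be the closure of $\{(m,e_m):m\in\omega\}$ in
$(\omega+1)\times2^\theta$. We identify $(m,e_m)$ with $m$ and $(\omega,x)$ with
$x$. Then
\[
    K=\omega\cup L,\qquad\text{where }L=\{x_q:q\in\omega^*\}.
\]
The points of $\omega$ are isolated in the compact space $K$, the set $L$ is
compact, and $x_q$ is the $q$-limit of the canonical sequence.

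\begin{definition}
    For $\eta<\theta$, let
    $L_\eta=\{x\in L:x(\xi)=1\text{ for all }\xi\geq\eta\}$. We define
    \[
        X(\mathcal N)=\omega\cup\bigcup_{\eta<\theta}L_\eta,
    \]
    with the topology inherited from $K$.
\end{definition}

The space $X(\mathcal N)$ is separable and zero-dimensional. The sets $L_\eta$
are compact and increase with $\eta$. Since $\theta$ is regular and limits in
$K$ are unique, we have the following.

\begin{lemma}\label{lemma:limits}
    Let $X=X(\mathcal N)$.
    \begin{enumerate}[label=(\alph*)]
        \item Every subset of $X\setminus\omega$ of size less than $\theta$ is
        contained in some $L_\eta$.
        \item For $q\in\omega^*$, the canonical sequence has a $q$-limit in $X$
        if and only if $N_\xi\in q$ for all large $\xi<\theta$.
    \end{enumerate}
\end{lemma}

\begin{definition}
    The sequence $\mathcal N$ is \emph{tail-centered} if, for every infinite
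    $A\subseteq\omega$, there is $q\in\omega^*$ such that $A\in q$ and
    $N_\xi\in q$ for all large $\xi<\theta$.
\end{definition}

\begin{proposition}\label{proposition:normal}
    If $\mathcal N$ is tail-centered, then $X(\mathcal N)$ is countably compact
    and normal.
\end{proposition}
\begin{proof}
    Write $X=X(\mathcal N)$. Every sequence in $X$ has a subsequence that is
    constant, lies in $X\setminus\omega$, or is an injective sequence in
    $\omega$. In the second case, it accumulates in some $L_\eta$ by
    Lemma~\ref{lemma:limits}(a). In the third case, apply the definition of
    tail-centered to its range. The resulting $q$ gives an accumulation point
    $x_q\in X$. Hence, $X$ is countably compact.

    For normality, we first approximate points of $L$ on finite sets of
    coordinates.

    \begin{claim}
        Let $F$ be closed in $X$, let $x\in L\cap\cl_K F$, and let
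        $a\subseteq\theta$ be finite. Then some $y\in F\cap L$ agrees with $x$
        on $a$.
    \end{claim}
    \begin{proof}[Proof of the claim]
        Let $W$ be the set of points of $K$ whose $2^\theta$-component agrees
        with $x$ on $a$. It is a clopen neighborhood of $x$, so
        $x\in\cl_K(F\cap W)$. If $F\cap W$ missed $L$, it would be a closed
        discrete subset of the countably compact space $X$. It would then be a
        finite subset of $\omega$, and $x$ could not be in its closure.
    \end{proof}

    Let $F$ and $F'$ be closed in $X$, and suppose that
    $x\in\cl_K F\cap\cl_K F'$. We show that $F\cap F'\neq\emptyset$.
    If $x\in\omega$, then $x$ is isolated and belongs to both sets. So assume
    $x\in L$. For each $a\in[\theta]^{<\omega}$, the claim gives
    $y_a\in F\cap L$ and $y'_a\in F'\cap L$ that agree with $x$ on $a$.

    By Lemma~\ref{lemma:limits}(a), we can choose ordinals
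    $\eta_0<\eta_1<\cdots$ below $\theta$ such that
    \[
        y_a,y'_a\in L_{\eta_{k+1}}
        \qquad\text{for every }a\in[\eta_k]^{<\omega}.
    \]
    Let $\eta=\sup_k\eta_k$. Then $\eta<\theta$, and $y_a,y'_a\in L_\eta$ for
    every $a\in[\eta]^{<\omega}$. Define $z\in2^\theta$ by
    \[
        z(\xi)=
        \begin{cases}
            x(\xi),&\xi<\eta,\\
            1,&\xi\geq\eta.
        \end{cases}
    \]
    For every finite $b\subseteq\theta$, both $y_{b\cap\eta}$ and
    $y'_{b\cap\eta}$ agree with $z$ on $b$. Thus, $z$ is in the closure of
    $F\cap L_\eta$ and in the closure of $F'\cap L_\eta$. These two sets are
    compact, so $z\in F\cap F'$.

    We have shown that disjoint closed subsets of $X$ have disjoint closures in
    $K$. Since $K$ is compact Hausdorff, $X$ is normal.
\end{proof}

\section{Tidy families and finite products}\label{section:finite}

We now arrange that an ultrafilter chosen in advance supplies limits for all
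increasing sequences in $\omega$. The terminology is adapted from \cite{RST}.

\begin{definition}
    Let $p\in\omega^*$, and let $\theta$ be an uncountable regular cardinal.
    A sequence $(N_\xi:\xi<\theta)$ of subsets of $\omega$ is \emph{tidy for $p$}
    if, whenever $s\in\omega^\omega$ satisfies $s(m)\geq m$ for all $m$,
    \[
        \{m:s(m)\in N_\xi\}\in p
        \qquad\text{for all large }\xi<\theta.
    \]
\end{definition}

Enlarging the sets $N_\xi$ preserves this property.

\begin{lemma}\label{lemma:tidy}
    If $\mathcal N$ is tidy for $p$, then $\mathcal N$ is tail-centered, and
    every strictly increasing sequence in $\omega$ has a $p$-limit in
    $X(\mathcal N)$.
\end{lemma}
\begin{proof}
    Let $s\in\omega^\omega$ be strictly increasing, so that $s(m)\geq m$ for all
    $m$. The free ultrafilter $s(p)$ contains the range of $s$, and it contains
    $N_\xi$ for all large $\xi$. Every infinite set is such a range, so
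    $\mathcal N$ is tail-centered. Moreover, $x_{s(p)}$ belongs to
    $X(\mathcal N)$ and is the $p$-limit of $s$.
\end{proof}

For $E\subseteq\omega$ and $h\in\omega^\omega$, the \emph{$h$-thickening} of $E$
is
\[
    E[h]=\{t\in\omega:m\leq t\leq h(m)\text{ for some }m\in E\}.
\]
The next lemma provides the disjoint large sets required by our construction.

\begin{lemma}\label{lemma:disjoint}
    Let $p_0,\ldots,p_n\in\omega^*$ be pairwise not nearly coherent, and let
    $h\in\omega^\omega$. Then there are $E_i\in p_i$, for $i\leq n$, such that
    $E_0[h],\ldots,E_n[h]$ are pairwise disjoint.
\end{lemma}
\begin{proof}
    Choose $0=k_0<k_1<\cdots$ such that $h(m)<k_{l+2}$ whenever $m<k_{l+1}$.
    Let $\varphi(m)=l$ for $k_l\leq m<k_{l+1}$. Then $\varphi$ is finite-to-one,
    and
    \begin{equation}\label{equation:intervals}
        m\leq t\leq h(m)
        \quad\Longrightarrow\quad
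        \varphi(t)\in\{\varphi(m),\varphi(m)+1\}.
    \end{equation}
    Put $u_i=\varphi(p_i)$ and $\sigma(l)=l+1$.

    \begin{claim}
        If $i\neq j$, then
        $\{u_i,\sigma(u_i)\}\cap\{u_j,\sigma(u_j)\}=\emptyset$.
    \end{claim}
    \begin{proof}[Proof of the claim]
        We have $u_i\neq u_j$, because $p_i$ and $p_j$ are not nearly coherent.
        Since $\sigma$ is injective, $\sigma(u_i)\neq\sigma(u_j)$.
        By symmetry, it remains to exclude $u_i=\sigma(u_j)$.

        Let $\psi(l)=\lfloor l/2\rfloor$ if $u_j$ contains the even numbers, and
        let $\psi(l)=\lceil l/2\rceil$ otherwise. In both cases,
        $\psi\circ\sigma$ and $\psi$ agree on a set in $u_j$. If
        $u_i=\sigma(u_j)$, it follows that $\psi(u_i)=\psi(u_j)$. The
        finite-to-one map $\psi\circ\varphi$ then witnesses that $p_i$ and $p_j$
        are nearly coherent, a contradiction.
    \end{proof}

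    By the claim, there are pairwise disjoint sets
    $D_0,\ldots,D_n\subseteq\omega$ with $D_i\in u_i\cap\sigma(u_i)$. Let
    \[
        E_i=\{m:\varphi(m)\in D_i\text{ and }\varphi(m)+1\in D_i\}.
    \]
    Then $E_i\in p_i$, and \eqref{equation:intervals} gives
    $E_i[h]\subseteq\varphi^{-1}[D_i]$.
\end{proof}

\begin{proposition}\label{proposition:tidyFamily}
    Let $p_0,\ldots,p_n\in\omega^*$ be pairwise not nearly coherent, with
    $\cf(p_i)=\theta$ for all $i\leq n$. Then there are sets
    $M^i_\xi\subseteq\omega$, for $i\leq n$ and $\xi<\theta$, such that:
    \begin{enumerate}[label=(\alph*)]
        \item $(M^i_\xi:\xi<\theta)$ is tidy for $p_i$, for each $i\leq n$;
        \item $M^0_\xi,\ldots,M^n_\xi$ are pairwise disjoint, for each
        $\xi<\theta$.
    \end{enumerate}
\end{proposition}
\begin{proof}
    Fix a $p_i$-scale $(h^i_\xi:\xi<\theta)$ for each $i\leq n$. Let $h_\xi$ be
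    the pointwise maximum of $h^0_\xi,\ldots,h^n_\xi$. Applying
    Lemma~\ref{lemma:disjoint} to $h_\xi$, we obtain $E^i_\xi\in p_i$ such that
    the sets $M^i_\xi=E^i_\xi[h_\xi]$ satisfy (b).

    To verify (a), fix $i$ and let $s(m)\geq m$ for all $m$. For all large $\xi$
    we have $s\leq_{p_i}h^i_\xi$, and hence
    \[
        \{m\in E^i_\xi:s(m)\leq h_\xi(m)\}\in p_i.
    \]
    Each $m$ in this set satisfies $s(m)\in M^i_\xi$.
\end{proof}

We can now prove the result on finite powers.

\begin{theorem}\label{theorem:finite}
    Assume that there are infinitely many near-coherence classes, which holds in
    particular if $\mathfrak u\geq\mathfrak d$. For every $1\leq n<\omega$, there
    is a separable zero-dimensional normal space $X$ such that $X^n$ is countably
    compact and $X^{n+1}$ is not pseudocompact.
\end{theorem}
\begin{proof}
    By Corollary~\ref{corollary:sameCofinality}, there are $p_0,\ldots,p_n$ as in
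    Proposition~\ref{proposition:tidyFamily}. Take the sets $M^i_\xi$ given by
    that proposition, and put
    \[
        N^i_\xi=\bigcup_{j\neq i}M^j_\xi,
        \qquad
        X_i=X\bigl((N^i_\xi:\xi<\theta)\bigr).
    \]
    The sequence defining $X_i$ is tidy for every $p_j$ with $j\neq i$.
    By Lemma~\ref{lemma:tidy} and Proposition~\ref{proposition:normal}, $X_i$ is
    normal. Let $X$ be the topological sum of $X_0,\ldots,X_n$. It is separable,
    zero-dimensional, and normal.

    \textbf{$X^n$ is countably compact.}
    Consider a sequence in $X^n$. After passing to a subsequence, we may assume
    that each of its $n$ coordinate sequences lies in a single summand $X_i$ and
    is of one of three kinds: constant, contained in $X_i\setminus\omega$, or
    strictly increasing in $\omega$. At most $n$ summands are used, so some
    $X_j$ is not.

    Every coordinate sequence now has a $p_j$-limit. This is clear for the first
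    kind. It follows from Lemma~\ref{lemma:limits}(a) for the second kind, and
    from Lemma~\ref{lemma:tidy} for the third. Thus, the subsequence has a
    $p_j$-limit in $X^n$.

    \textbf{$X^{n+1}$ is not pseudocompact.}
    The sets $M^j_\xi$ are pairwise disjoint for fixed $\xi$, so
    $\bigcap_{i\leq n}N^i_\xi=\emptyset$ for every $\xi<\theta$.
    By Lemma~\ref{lemma:limits}(b), there is no $q\in\omega^*$ for which the
    canonical sequence has a $q$-limit in every $X_i$.
    By Lemma~\ref{lemma:diagonal}, the set
    \[
        \Delta=\{(m,\ldots,m):m\in\omega\}
    \]
    has no accumulation point in the clopen subspace $\prod_{i\leq n}X_i$ of
    $X^{n+1}$. Its points are isolated, so $\Delta$ is an infinite clopen
    discrete subspace of $X^{n+1}$. The function that sends $(m,\ldots,m)$ to $m$
    and vanishes off $\Delta$ is continuous and unbounded.
\end{proof}

\section{Nonproductivity in ZFC}\label{section:zfc}

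Theorem~\ref{theorem:finite} leaves the case $\mathfrak u<\mathfrak d$. Here all
free ultrafilters may be nearly coherent \cite{BS}, in which case
Proposition~\ref{proposition:tidyFamily} is of no use. Instead, we compare an
unbounded chain of length $\mathfrak b$ with a longer scale. One factor will
force every available ultrafilter to bound the chain, and the other factors will
exclude each possible bound.

\begin{proposition}\label{proposition:twoScales}
    Let $r\in\omega^*$, and suppose that $\theta=\cf(r)>\mathfrak b$. Then there
    are separable zero-dimensional normal countably compact spaces $Z$ and
    $Y_\gamma$, for $\gamma<\theta$, such that
    $Z\times\prod_{\gamma<\theta}Y_\gamma$ is not countably compact.
\end{proposition}
\begin{proof}
    Fix an $r$-scale $(h_\gamma:\gamma<\theta)$ and a $\leq^*$-increasing,
    $\leq^*$-unbounded sequence $(f_\xi:\xi<\mathfrak b)$ of nondecreasing
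    functions.

    We use ordinal arithmetic to index the pairs $(\gamma,\xi)$. Since $\theta$
    is a cardinal greater than $\mathfrak b$, the map
    $(\gamma,\xi)\mapsto\mathfrak b\cdot\gamma+\xi$ is a bijection from
    $\theta\times\mathfrak b$ onto $\theta$. Moreover,
    $\mathfrak b\cdot\gamma+\xi\geq\mathfrak b\cdot\gamma_0$ if and only if
    $\gamma\geq\gamma_0$. Define
    \[
        N_{\mathfrak b\cdot\gamma+\xi}=\{m:f_\xi(m)<h_\gamma(m)\},
        \qquad
        M^\gamma_\xi=\omega\setminus N_{\mathfrak b\cdot\gamma+\xi}.
    \]
    Let $\mathcal N=(N_\delta:\delta<\theta)$ and
    $\mathcal M^\gamma=(M^\gamma_\xi:\xi<\mathfrak b)$.

    \begin{claim}
        The sequence $\mathcal N$ is tidy for $r$.
    \end{claim}
    \begin{proof}[Proof of the claim]
        Let $s(m)\geq m$ for all $m$. As $\mathfrak b<\cf(r)$, there is
        $\gamma_0<\theta$ such that $f_\xi\circ s<_r h_\gamma$ for all
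        $\xi<\mathfrak b$ and $\gamma\geq\gamma_0$. For such $\xi$ and $\gamma$,
        since $h_\gamma$ is nondecreasing, the inequalities
        \[
            f_\xi(s(m))<h_\gamma(m)\leq h_\gamma(s(m))
        \]
        hold for all $m$ in a member of $r$. Thus,
        $\{m:s(m)\in N_\delta\}\in r$ for every
        $\delta\geq\mathfrak b\cdot\gamma_0$.
    \end{proof}

    \begin{claim}
        For every $\gamma<\theta$, the sequence $\mathcal M^\gamma$ is
        tail-centered.
    \end{claim}
    \begin{proof}[Proof of the claim]
        Let $A\subseteq\omega$ be infinite, with increasing enumeration $s$.
        Choose $\eta<\mathfrak b$ such that $f_\eta\not\leq^*h_\gamma\circ s$.
        Since $f_\eta$ is nondecreasing, infinitely many $m$ satisfy
        \[
            f_\eta(s(m))\geq f_\eta(m)>h_\gamma(s(m)).
        \]
        Hence, $A\cap M^\gamma_\eta$ is infinite. Let $q\in\omega^*$ contain
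        this set. If $\eta\leq\xi<\mathfrak b$, then $f_\eta\leq^*f_\xi$, so
        $M^\gamma_\eta\setminus M^\gamma_\xi$ is finite and
        $M^\gamma_\xi\in q$.
    \end{proof}

    Put $Z=X(\mathcal N)$ and $Y_\gamma=X(\mathcal M^\gamma)$. By the two claims,
    Lemma~\ref{lemma:tidy}, and Proposition~\ref{proposition:normal}, these
    spaces are normal and countably compact.

    Let $q\in\omega^*$, and suppose that the canonical sequence has a $q$-limit
    in $Z$. By Lemma~\ref{lemma:limits}(b), there is $\gamma<\theta$ such that
    $N_\delta\in q$ for all $\delta\geq\mathfrak b\cdot\gamma$. Then
    $M^\gamma_\xi\notin q$ for every $\xi<\mathfrak b$, so the canonical sequence
    has no $q$-limit in $Y_\gamma$. Lemma~\ref{lemma:diagonal} completes the
    proof.
\end{proof}

The two constructions together cover every model of ZFC.

\begin{theorem}\label{theorem:zfc}
    In ZFC, there is a family of at most $\mathfrak d$ separable
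    zero-dimensional normal countably compact spaces whose product is not
    countably compact. Consequently, there is a normal countably compact space
    $X$ such that $X^{\mathfrak d}$ is not countably compact.
\end{theorem}
\begin{proof}
    \textbf{Case 1: $\mathfrak u\geq\mathfrak d$.}
    Take two copies of the space given by Theorem~\ref{theorem:finite} for
    $n=1$. Their product is not pseudocompact, hence not countably compact.

    \textbf{Case 2: $\mathfrak u<\mathfrak d$.}
    By Lemma~\ref{lemma:smallBase}, there is $r\in\omega^*$ with
    $\mathfrak b<\cf(r)\leq\mathfrak d$. Take the family given by
    Proposition~\ref{proposition:twoScales}.

    In either case, write the family as $(X_i:i\in I)$, and let $X$ be the space
    obtained from it by Lemma~\ref{lemma:sum}. Then $\prod_{i\in I}X_i$ is a
    closed subspace of $X^I$, and $X^I$ is a continuous image of
    $X^{\mathfrak d}$. Therefore, $X^{\mathfrak d}$ is not countably compact.
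\end{proof}

\section{On the number of factors}\label{section:factors}

By Theorems~\ref{theorem:BB} and~\ref{theorem:finite}, if the product of any two
normal countably compact spaces is countably compact, then
$\mathfrak u<\mathfrak d$ and there are only finitely many near-coherence
classes. We do not know whether that product statement is consistent. The next
proposition shows that the spaces of Section~\ref{section:normal} cannot refute
it in ZFC.

\begin{proposition}\label{proposition:limit}
    Assume that $\mathfrak u<\mathfrak s$. Let $|I|<\mathfrak s$, and for each
    $i\in I$ let $\mathcal N_i$ be a tail-centered sequence of uncountable
    regular length $\theta_i$. Then $\prod_{i\in I}X(\mathcal N_i)$ is countably
    compact.
\end{proposition}
\begin{proof}
    Write $X_i=X(\mathcal N_i)$, and let $K_i$ be the compactification used to
    define it. Fix $r\in\omega^*$ with a base of size $\mathfrak u$.

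    \begin{claim}
        If $\theta_i>\mathfrak u$, then every sequence in $X_i$ has an
        $r$-limit.
    \end{claim}
    \begin{proof}[Proof of the claim]
        If the sequence lies outside $\omega$ on a set in $r$, apply
        Lemma~\ref{lemma:limits}(a). Otherwise, it agrees with some
        $s\in\omega^\omega$ on a set in $r$. Put $q=s(r)$. If $q$ is principal,
        the limit exists.

        If $q$ is free, it has a base $\mathcal B$ of size $\mathfrak u$.
        Each $B\in\mathcal B$ has an accumulation point
        $z_B\in X_i\setminus\omega$. By Lemma~\ref{lemma:limits}(a), all these
        points lie in one compact set $L_\eta\subseteq X_i$. Every clopen
        neighborhood of $x_q$ in $K_i$ contains some $B\in\mathcal B$, and hence
        contains $z_B$. Therefore, $x_q\in L_\eta$, and $x_q$ is the required
        limit.
    \end{proof}

    Let $J=\{i\in I:\theta_i\leq\mathfrak u\}$. The compact space
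    $\prod_{i\in J}K_i$ embeds in $2^\nu$, where
    $\nu=\max\{\mathfrak u,|I|\}<\mathfrak s$, so it is sequentially compact.
    Given a sequence in $\prod_{i\in I}X_i$, pass to a subsequence whose $i$-th
    coordinates converge in $K_i$ for every $i\in J$. Each of these limits
    belongs to $X_i$, because $X_i$ is countably compact. By the claim, the
    remaining coordinate sequences have $r$-limits. Thus, the subsequence has an
    $r$-limit in $\prod_{i\in I}X_i$.
\end{proof}

Blass and Shelah constructed a model of
$\mathfrak u=\aleph_1<\mathfrak s=\mathfrak c=\aleph_2$ \cite{BS}. In that model
$\mathfrak s=\mathfrak d$, so the bound $\mathfrak d$ in
Theorem~\ref{theorem:zfc} is optimal there for spaces of the form
$X(\mathcal N)$. A ZFC example with two normal factors would therefore require
spaces of a different kind.

\end{document}
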